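# Exponentially many positive standing waves for Schrödinger equations coupled with the Chern–Simons gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive radial standing waves of the Chern–Simons–Schrödinger equation and of its quasilinear modification. We prove that their number grows at least exponentially, as the frequency tends to zero if $1<p<3$, and as the coupling tends to zero in the modified equation if $3\le p<5$. The solutions consist of concentric rings, whose grouping into clusters can be prescribed. We also treat solutions with prescribed mass and solutions with a vortex.

## 1. Introduction

This paper concerns positive radial solutions of

$$
\begin{aligned}
&-\Delta u+\omega u-\mu u\Delta u^2+q\frac{h_u^2(|x|)}{|x|^2}(1+\mu u^2)u\\
&\qquad+q\Big(\int_{|x|}^\infty\frac{h_u(s)}{s}\big(2+\mu u^2(s)\big)u^2(s)\,ds\Big)u=\lambda|u|^{p-1}u\quad\text{in }\mathbb R^2,
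\end{aligned}\tag{1.1}
$$

where $h_u(s)=\int_0^s ru^2(r)\,dr$, $\ \omega,q,\lambda>0$, $\mu\ge0$ and $p>1$. For $\mu=0$ this is the standing wave equation of the gauged Schrödinger model of Jackiw and Pi [8]. For $\mu>0$ it was derived by d'Avenia, Pomponio and Watanabe [5].

If $q=\mu=0$, then (1.1) is the scalar field equation, which has exactly one positive radial solution by Kwong's theorem [11].

The variational study of the case $\mu=0<q$ began with Byeon, Huh and Seok [2], who found a positive solution for $p>3$. Pomponio and Ruiz [15] analysed the range $1<p<3$ and found an explicit threshold $\omega_0$. They obtained one positive solution for almost every $\omega<\omega_0$, two for $\omega$ slightly above $\omega_0$, and none for large $\omega$. For small $q$ there are many solutions [4], but these may change sign. See [7] for prescribed mass, [3, 9] for vortices and [13] for $\omega=0$.

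For $\mu>0$, it is proved in [5] that (1.1) has a positive radial ground state if $p>5$, and no nontrivial solution if $1<p<5$ and $\omega$ is large. The authors of [5] expected multiple positive solutions for $1<p<5$ and small $\omega$, and left this open. To our knowledge, the published results give at most two positive radial solutions of (1.1) for any choice of the parameters.

We show that the set of positive solutions is exponentially large. Let
$$\mathcal X=\{u\in H^1_r(\mathbb R^2):u^2\in H^1(\mathbb R^2)\},$$
and let $\mathcal N\in\mathbb N\cup\{0,\infty\}$ be the number of positive solutions of (1.1) in $\mathcal X\cap C^2(\mathbb R^2)$. Put $m_p=\int_{\mathbb R}w_1^2$, where $w_1$ is the positive even decaying solution of $-w''+w=w^p$.

**Theorem 1.1.** *Let $1<p<3$, $\mu\ge0$ and $q,\lambda>0$. Then*
$$
\liminf_{\omega\to0^+}\ \omega^{\frac{3-p}{p-1}}\log\mathcal N\ \ge\ \frac{\lambda^{\frac2{p-1}}}{\sqrt q}\cdot\frac{\sqrt{p-1}\,\log2}{(3-p)\,m_p}\Big(\frac4{p+3}\Big)^{\frac{5-p}{2(p-1)}}.
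$$

**Theorem 1.2.** *Let $\omega,\lambda>0$. Suppose that either $\mu>0$ and $3\le p<5$, or $\mu=0$ and $1<p<3$. Then there is $c>0$ such that $\mathcal N\ge e^{c/\sqrt q}$ for all small $q>0$.*

Thus an arbitrarily weak gauge field turns Kwong's single solution into exponentially many. For $3\le p<5$, smallness of $q$ cannot be replaced by smallness of $\omega$; see Remark 5.3.

The same phenomenon occurs at prescribed mass.

**Theorem 1.3.** *Let $1<p<3$, $\mu\ge0$ and $q,\lambda>0$. There is $c>0$ such that, for every large $M$, at least $e^{cM^{2/3}}$ positive functions $u\in\mathcal X\cap C^2(\mathbb R^2)$ satisfy $\|u\|_2^2=M$ and solve (1.1) for some $\omega>0$.*

With a vortex it occurs for every $p$, including the cubic model of [8]. Let $\mu=0$ and $n\in\mathbb N$. Replacing $h_u$ by $h_u+n/\sqrt q$ in (1.1) gives the equation for the modulus of a standing wave with a vortex of order $n$. The orientation of the vortex is opposite to the one in [3, 9].

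**Theorem 1.4.** *Let $\mu=0$, $p>1$ and $\omega,\lambda>0$. There are $c,C>0$ such that, for all small $q$ and all integers $n\ge Cq^{-3/4}$, the vortex equation has at least $e^{c/\sqrt q}$ exponentially decaying radial solutions which vanish at the origin and are positive elsewhere.*

We do not prove an upper bound for $\mathcal N$, and we do not treat $p=5$ when $\mu>0$.

The proofs use shooting. After scaling, $q=\varepsilon^2$ is small, and our solutions have of the order of $1/\varepsilon$ concentric rings. Each ring is pulled inward by its curvature, pushed outward by the magnetic flux it encloses, and attracted by its neighbours. We show that after each outer ring one may either continue the current cluster or begin a new one. These choices give the exponential count; Proposition 5.2 is the precise statement.

The main difficulty is to realize all the patterns at the same frequency. The frequency is read off at infinity, and adding one ring changes it by an amount of order $\varepsilon$. We fill these jumps by varying the radius $R$ of a large inner cluster. The effect of $R$ has order $1/(\varepsilon R)$, whereas the natural errors have the larger order $|\log\varepsilon|/(\varepsilon R)$. An identity in Lemma 5.1 cancels these errors.

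Several ingredients come from earlier work. The description of one large ring by a one-dimensional soliton is due, for this equation, to [15]. Spherical layers and their clusters were constructed for local singular perturbation problems in [1, 12]. Felmer, Martínez and Tanaka [6] used adiabatic profiles to count positive solutions of one-dimensional equations with a given potential. Our selection of subpaths follows the theory of topological horseshoes [10] and of stretching along paths [14].

Section 2 introduces the differential system and its limit problem. Section 3 contains the estimates for rings, and Section 4 constructs the outer clusters. Theorems 1.1–1.3 are proved in Section 5 and Theorem 1.4 in Section 6.

## 2. Settings and preliminaries

For $\nu>0$, the substitution $u(x)=(\nu/\lambda)^{1/(p-1)}\tilde u(\sqrt\nu\,x)$ changes the parameters into
$$
\tilde\omega=\frac\omega\nu,\qquad\tilde\mu=\mu\Big(\frac\nu\lambda\Big)^{\frac2{p-1}},\qquad\sqrt{\tilde q}=\sqrt q\,\lambda^{-\frac2{p-1}}\nu^{\frac{3-p}{p-1}},\qquad\tilde\lambda=1.\tag{2.1}
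$$
We therefore take $\lambda=1$, $q=\varepsilon^2$ and $0\le\mu=\mu_0+o(\varepsilon)$, with $\varepsilon$ small, in one of the cases

- **(A)** $\mu_0=0$ and $p>1$;
- **(B)** $\mu_0>0$ and $3\le p<5$.

Set
$$\kappa(u)=1+2\mu u^2,\qquad b(u)=u^2+\tfrac\mu2u^4,\qquad U=Vu^2+a^2b(u)-\tfrac2{p+1}|u|^{p+1},$$
and consider the system
$$
\kappa\Big(u''+\frac{u'}r\Big)+2\mu uu'^2=\tfrac12U_u,\qquad(ra)'=\varepsilon ru^2,\qquad V'=-2\varepsilon a\,b(u).\tag{2.2}
$$
Suppose that a solution on $[0,\infty)$ has $u'(0)=a(0)=0$ and that $u,u'$ decay exponentially. Then $a=\varepsilon h_u/r$, and $u\in\mathcal X\cap C^2$ solves (1.1) with $\omega=V(\infty)$.

We write $Z=(V,a)$, $W=V+a^2$ and $H=\kappa u'^2-U$. Differentiation gives
$$
H'=\frac2r\big(a^2b-\kappa u'^2\big),\qquad\Big(-\frac\varepsilon2rH\Big)'=\varepsilon\Big(\kappa u'^2-\frac H2\Big)+\frac12aV'.\tag{2.3}
$$

**The limit problem.** Let $\kappa_0,b_0,U_0$ denote the above functions for $\mu=\mu_0$. Let $\mathcal D=\{(V,a):V>0,\ a\ge0\}$, with the further restriction $\mu_0a^2<1$ if $p=3$. For constant $(V,a)\in\mathcal D$, the function $U_0$ has exactly one positive zero $z$, which is simple. Moreover,
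$$
U_0(z\xi)=z^2\xi^2Q,\qquad Q=W(1-\xi^{p-1})+\tfrac{\mu_0}2a^2z^2(\xi^2-\xi^{p-1}),\tag{2.4}
$$
and both terms of $Q$ are nonnegative on $[0,1]$.

Let $w$ be the even homoclinic solution with $\kappa_0(w)w'^2=U_0(w)$ and $w(0)=z$. Define
$$
m=\int_{\mathbb R}w^2,\qquad\beta=\int_{\mathbb R}b_0(w),\qquad S=\int_{\mathbb R}\kappa_0w'^2=2\int_0^z\sqrt{\kappa_0U_0}\,du,\qquad F=a^2\beta-S.
$$
By (2.4) these functions are smooth on $\mathcal D$, and $S_V=m/2$, $S_a=a\beta$. The function $F$ is the outward force on a ring. The change of $Z$ across a ring will be governed by the vector field
$$X=-2a\beta\,\partial_V+m\,\partial_a,\qquad\text{which satisfies } XS=0.$$

**Lemma 2.1.** *For $a>0$ we have $F_a>0$ and $XF>0$.*

*Proof.* With $\vartheta=1+V/a^2$, (2.4) gives
$$
a\beta=2\int_0^1\frac{b_0(z\xi)\sqrt{\kappa_0(z\xi)}}{\xi\,\big[\vartheta(1-\xi^{p-1})+\frac{\mu_0}2z^2(\xi^2-\xi^{p-1})\big]^{1/2}}\,d\xi.
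$$
The right side has negative derivative in $\vartheta$. It is increasing in $z$, as one sees by dividing numerator and denominator by $z$.

Both $\partial_a\vartheta$ and $X\vartheta$ are negative. At $u=z$ we have $\partial_uU_0<0$, $\partial_aU_0>0$ and $XU_0=2a(mb_0(z)-\beta z^2)\ge0$, because $b_0(u)/u^2$ is nondecreasing. Hence $z_a>0$ and $Xz\ge0$. It follows that $(a\beta)_a>0$ and $X(a\beta)>0$. Finally, $F_a=a(a\beta)_a$ and $XF=ma\beta+aX(a\beta)$. ∎

Let $\bar Z(t,v)$ be the orbit of $X$ starting at $(v,0)$. Since $S(V,a)\ge S(V,0)\to\infty$ as $V\to\infty$, every backward orbit reaches $\{a=0\}$. So $(t,v)$ are smooth coordinates on $\mathcal D$. Integrating along orbits, define
$$
B=\int_0^ta^2\beta\,dt',\qquad G=-\int_0^tF\,dt'=St-B,\qquad\Phi=\frac BS.
$$
Then $2B(V,a)$ is the area of $\{(V',a')\in\mathcal D:V'>V,\ S(V',a')<S(V,a)\}$. Since $|X|=2|\nabla S|$, the coarea formula gives $dB=t\,dS-\frac a2\,dV$. Therefore
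$$
d\Phi=\frac G{S^2}\,dS-\frac a{2S}\,dV.\tag{2.5}
$$

**Lemma 2.2.** *Assume (A) with $p<3$, or (B). For every $V>0$ there is $a>0$ with $G(V,a)=0$, and $F>0$ at every such point. For almost every $V_*>0$ there is such a point $P_*=(V_*,a_*)=\bar Z(t_*,v_*)$ at which $\partial_vG\ne0$ and near which*
$$
\Phi=\mathcal K(V)+O(G^2),\tag{2.6}
$$
*where $\mathcal K$ is smooth, $\mathcal K(V_*)=t_*$ and $\mathcal K'<0$.*

*Proof.* We first show that the area of $\{S<s\}$ is $o(s)$ as $s\to\infty$.

In case (A), $S$ is a multiple of $W^{\frac{p+3}{2(p-1)}}$. The area is $O(s^{3(p-1)/(p+3)})$, and $p<3$.

In case (B), we have $z^{p-1}\ge V$, and (2.4) gives $S\ge cz^3\sqrt V$. If $p>3$, then also $z^{p-3}\ge\mu_0a^2$ and $S\ge caz^4$. So $V\le Cs^{\frac{2(p-1)}{p+5}}$ and $a\le Cs^{\frac{p-3}{p+5}}$ on $\{S<s\}$; the second bound is trivial for $p=3$. The area is $O(s^{(3p-5)/(p+5)})$, and $p<5$.

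Fix $V$. As $a$ tends to the upper end of its range, $z$ and $S$ tend to infinity, so $\Phi\to0$. Also $\Phi(V,0)=0$, and $\Phi>0$ for $a>0$. At a maximum point of $\Phi(V,\cdot)$, (2.5) gives $G=0$.

By Lemma 2.1, $G$ is strictly concave in $t$. Hence $XG=-F<0$ on $\Gamma=\{a>0,\ G=0\}$, and $\Gamma$ is a smooth curve. By Sard's theorem, almost every $V_*$ is a regular value of $V|_\Gamma$. At a corresponding point $P_*$ we have $G_a\ne0$, and $\Gamma$ is locally a graph over $V$.

Let $\mathcal K(V)$ be the value of $\Phi$ on this graph. Then (2.5) gives (2.6) and $\mathcal K'=-a/(2S)<0$. Since $\Phi=t$ on $\Gamma$, the function $t$ has nonzero derivative along $\Gamma$. This means that $\partial_vG(P_*)\neq0$. ∎

Since $F(V,0)<0$, in case (B) these lemmas show that $F(V,\cdot)$ has a unique zero $\hat a(V)>0$, which is simple. In case (A), $S=\frac{p-1}{p+3}Wm$, so the same holds for all $p>1$, with $\hat a^2=\frac{p-1}4V$. Given $\omega>0$, we put
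$$
\Lambda(V)=\int_\omega^V\frac{dV'}{2\,\hat a(V')\,\beta(V',\hat a(V'))},\qquad D(V)=XF(V,\hat a(V))>0.
$$

We also need a standard topological fact. A *crossing* of a closed rectangle is a path in it joining the left and right sides.

**Lemma 2.3.** *Let $\Sigma$ be a compact subset of a rectangle which meets every crossing. Let $f\in C(\Sigma)$ be positive on the bottom side and negative on the top side. Then $f$ has a zero.*

*Proof.* Otherwise $\{f>0\}\cup\text{bottom}$ and $\{f<0\}\cup\text{top}$ are disjoint compact sets. Take a smooth function equal to $1$ on the first and $-1$ on the second. A generic level set in between is a compact one-manifold with an odd number of endpoints on each lateral side. It contains a crossing which misses $\Sigma$. ∎

## 3. Estimates for rings

Fix a rectangle $\mathcal Q=(V_-,V_+)\times[0,a_+)$ with closure in $\mathcal D$, and a slightly larger one $\mathcal Q'$ of the same kind. Let
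$$
R\ge\varepsilon^{-3/2},\qquad\sigma=\varepsilon+\frac{|\log\varepsilon|}{\varepsilon R}=o(1).
$$
All estimates are uniform in $R$ and in the solution considered.

Choose $\gamma\in(0,1)$ with $2\gamma\le\sqrt V$ and $a+\sqrt V\le1/(2\gamma)$ on $\mathcal Q'$. Write the first equation of (2.2) as $u''+u'/r=\Omega u$. Fix $\delta>0$ so small that
$$
\gamma^2\le\Omega\le\gamma^{-2},\qquad\gamma^2u^2\le U/\kappa\le u^2/(2\gamma^2)
$$
whenever $Z\in\mathcal Q'$, $0<u\le\delta$ and $|u'|\le\delta/\gamma$.

We call $s\ge R$ a *starting point* if $Z(s)\in\mathcal Q$ and one of the following holds:

- $u'(s)=0$ and $0<u(s)<\varepsilon^{1/6}$;
- $0<u'(s)\le u(s)/\gamma$ and $u(s)\le R^{-2}$.

**Lemma 3.1.** *Let $s$ be a starting point. There are $s<\rho<s'\le\infty$ such that $u'>0$ on $(s,\rho)$, $u''(\rho)<0$, and $u'<0<u$ on $(\rho,s')$. On $(s,s')$ we have $Z\in\mathcal Q'$ and*
$$
u+|u'|\le Ce^{-|r-\rho|/C}.\tag{3.1}
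$$
*With $\tau'=-H(s')$, exactly one of the following holds:*

1. *$\tau'>0$, and $s'$ is a nondegenerate positive minimum of $u$;*
2. *$\tau'<0$, and $s'$ is a simple zero of $u$;*
3. *$\tau'=0$ and $s'=\infty$.*

*Proof.* Put $Y=\gamma u+|u'|$. As long as $u\le\delta$ and $Z\in\mathcal Q'$, the function $y=u'/u$ satisfies $y'=\Omega-y^2-y/r$. Hence $0<y\le1/\gamma$ for $r>s$, and $Y'\ge\gamma Y/2$. In particular $\int Y^2\le C$.

Since $|V'|\le C\varepsilon u^2$, $a'\le\varepsilon u^2$ and $a\ge0$, the point $Z$ stays in $\mathcal Q'$. So $u$ reaches $\delta$, and at that point $H=o(1)$ by (2.3). Thus $(u,u')$ is $o(1)$-close to a homoclinic orbit of the limit problem.

On bounded intervals, (2.2) is an $O(\varepsilon)$ perturbation of that problem. Therefore $u$ passes through one nondegenerate maximum and returns to $\delta$ within a bounded distance, with $-\delta/\gamma<u'<0$.

From there on, as long as $u'<0<u$, we have $u''\ge\gamma^2u$ and $Y'\le-\gamma Y$. Again $Z$ stays in $\mathcal Q'$. Let $s'$ be the end of this interval. If $s'<\infty$, then $u$ and $u'$ cannot both vanish there, by uniqueness. This gives the three cases. ∎

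We call $(s,s')$ a *ring*. By the differential inequalities for $Y$, the integral of a fixed positive power of $Y$, from a point $r$ with $u(r)\le\delta$ to the end of the ring on the same side, is at most a constant times that power of $Y(r)$.

**Lemma 3.2.** *Let $P=Z(\rho)$ and $\tau=-H(s)$.*

*(a) On each of $(s,\rho)$ and $(\rho,s')$, the integrals of $u^2$, $b(u)$ and $\kappa u'^2$ equal $m(P)/2$, $\beta(P)/2$ and $S(P)/2$, up to $O(\varepsilon+|\tau\log\varepsilon|)$.*

*(b) If $\tau=O(1/R)$, then $\int_s^{s'}(a^2b-\kappa u'^2)=F(P)+o(\varepsilon)$.*

*(c) If $u'(s)=0$ and $\tau'>0$, then for some $\alpha_1=\alpha_1(p)>0$,*
$$
\int_s^{s'}\Big(\kappa u'^2-\frac H2\Big)=S(P)-\frac{\tau}{2\sqrt{W(P)}}+O(\varepsilon+\tau^{1+\alpha_1}).
$$

*Proof.* Here $w,z,U_0,W$ refer to $P$. By (2.2), (2.3) and (3.1),
$$|Z-P|\le C(\varepsilon+|r-\rho|/R),\qquad H=-\tau+O(1/R).$$
Hence
$$
\kappa_0(u)u'^2=U_0(u)-\tau+O(\varepsilon u^2+1/R).\tag{3.2}
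$$

(a) Let $d_0^2=C_1(|\tau|+\varepsilon^{3/2})$ with $C_1$ large. Then $u\le d_0$ at both ends of the ring, and the three integrals over $\{u\le d_0\}$ are $O(d_0^2)$. For $d_0\le u\le\delta$,
$$|u'|=\sqrt{U_0/\kappa_0}\,\big(1+O(\varepsilon+d_0^2/u^2)\big),$$
and the last factor lies in $[1/2,2]$. Let $f$ be one of the three integrands, and $f_0$ its version for $\mu=\mu_0$. Taking $u$ as the variable of integration, we obtain on either half of the ring, for $d_0\le d\le\delta$,
$$
\int_{\{u\le d\}}f(u,u')\,dr=\int_{\{x>0,\ w\le d\}}f_0(w,w')\,dx+O(\varepsilon d^2+d_0^2|\log\varepsilon|).\tag{3.3}
$$
Next, $u(\rho)=z+O(|\tau|+1/R+|\mu-\mu_0|)$. By Gronwall's lemma, $u(\rho+\cdot)=w+O(|\tau|+\varepsilon)$ in $C^1[-K,K]$ for each fixed $K$. Together with (3.3), this proves (a).

(b) Now $u(\rho)-z$, $1/r$ and $\mu-\mu_0$ are all $o(\varepsilon)$. On $[-K,K]$,
$$
Z(\rho+x)=P+\varepsilon\Big(-2a(\rho)\int_0^xb_0(w),\ \int_0^xw^2\Big)+o(\varepsilon),
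$$
and the first order term is odd in $x$. So $u(\rho+\cdot)=w+\varepsilon\phi+o(\varepsilon)$ in $C^1[-K,K]$, where $\phi$ solves the equation linearized at $w$, with an odd source and zero Cauchy data. The linearized operator commutes with reflection, so $\phi$ is odd.

The terms of order $\varepsilon$ in the integral over $[\rho-K,\rho+K]$ therefore cancel. For the two remaining pieces we use (3.3) with $d=w(K)\pm\varepsilon\phi(K)+o(\varepsilon)$, and the contributions of $\pm\varepsilon\phi(K)$ cancel as well. The total error is $O(\varepsilon w(K)^2)+o(\varepsilon)$, with the first constant independent of $K$. Since $K$ can be taken arbitrarily large, (b) follows.

(c) The integrand is $\frac12(\kappa u'^2+U)$. We may replace it by $\frac12(\kappa_0u'^2+U_0)$ at a cost $O(\varepsilon)$. Put
$$\bar\tau=\tau+\varepsilon,\qquad\alpha=\min\{p-1,2\},\qquad d=\bar\tau^{2/(4+\alpha)},$$
so that $\bar\tau\ll d^2\ll1$.

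On $\{u\ge d\}$ let $f_1=\sqrt{\kappa_0}\,|u'|$ and $f_2=\sqrt{U_0^+}$. By (3.2), $|f_1^2-f_2^2|\le C\bar\tau$. Also $U_0^-=O(\varepsilon)$, and $U_0^-$ is supported within a bounded distance of $\rho$. We have $f_1\ge c|r-\rho|$ where $u\ge\delta$, and $f_1\ge cu$ where $d\le u\le\delta$. Hence
$$
\int_{\{u\ge d\}}(f_1-f_2)^2\le C\int_{\{u\ge d\}}\min\{\bar\tau,\bar\tau^2/f_1^2\}\le C(\bar\tau^{3/2}+\bar\tau^2/d^2),
$$
while
$$
\int_{\{u\ge d\}}f_1f_2=2\int_d^{u(\rho)}\sqrt{\kappa_0U_0^+}\,du=S-\sqrt W d^2+O(d^{2+\alpha}+\bar\tau^{3/2}).
$$

On each of the two intervals where $u\le d$, the equation gives
$$\kappa_0u'^2+U_0=(uu')'+O\big(Y^{2+\alpha}+\varepsilon(1+|r-\rho|)Y^2\big).$$
Since $u'=0$ at $s$ and $s'$, each interval contributes $\frac12d\,|u'|_{u=d}+O(d^{2+\alpha}+\varepsilon)$. By (3.2),
$$
d\,|u'|_{u=d}=\sqrt Wd^2-\frac\tau{2\sqrt W}+O(d^{2+\alpha}+\varepsilon+\bar\tau^2/d^2).
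$$
Adding the contributions proves (c), with $\alpha_1=\alpha/(4+\alpha)$. ∎

**Successive rings.** Suppose that $s_0=R$ is a starting point of the second type. Whenever $s_{j-1}$ is a starting point, we say that *ring $j$ exists*. We denote it by $(s_{j-1},s_j)$ and its maximum point by $r_j$. Put
$$
P_j=(V_j,a_j)=Z(r_j),\qquad\tau_j=-H(s_j),\qquad T_j=\tfrac12r_j\tau_j,\qquad g_j=\log\frac{r_{j+1}}{r_j},
$$
with the conventions $r_0=R$, $P_0=Z(R)$ and $T_0=0$.

We only consider $j\le C_0/\varepsilon$, with $C_0$ fixed. Then $|\tau_j|\le C/(\varepsilon R)\le C\varepsilon^{1/2}$ by (2.3). Consequently, ring $j+1$ exists whenever $T_j>0$ and $P_j$ lies in a fixed compact subset of $\mathcal Q$. If $T_j=0$, then $u$ stays positive and decays exponentially.

**Lemma 3.3.** *The following hold whenever the rings involved exist.*

*(i) We have $T_j-T_{j-1}=-F(P_j)+O(\sigma)$. If $T_{j-1}=O(1)$, then*
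$$
T_j-T_{j-1}=-F(P_j)+o(\varepsilon),\qquad V(s_j)-V(s_{j-1})=-2\varepsilon(a\beta)(P_j)+O(\varepsilon^2).\tag{3.4}
$$

*(ii) For $j\ge1$, both $Z(s_j)-P_j$ and $P_{j+1}-Z(s_j)$ equal $\frac\varepsilon2X(P_j)+O(\varepsilon\sigma+g_j)$. For $j\ge0$,*
$$
V_{j+1}=V_j+O(\varepsilon),\qquad a_{j+1}=\frac{r_j}{r_{j+1}}a_j+O(\varepsilon).\tag{3.5}
$$

*(iii) If $T_j\ge\varepsilon^2$, then $r_{j+1}-r_j\le C\log r_j$ and $g_j=O(\varepsilon\sigma)$.*

*Proof.* For $j\ge1$ we have $\tau_j\le Cu(s_j)^2$, so (3.1) gives $r_{j+1}-r_j\le C|\log\tau_j|$. This proves (iii), because $(\log R)/R=O(\varepsilon\sigma)$.

By (2.3), for $j\ge2$,
$$
T_j-T_{j-1}=-\int_{s_{j-1}}^{s_j}(a^2b-\kappa u'^2)+O(1/R)+\tfrac12(r_j-r_{j-1})\tau_{j-1}.
$$
The last term is $O(\tau_{j-1}|\log\tau_{j-1}|)$. This is always $O(\sigma)$, and it is $o(\varepsilon)$ if $\tau_{j-1}=O(1/R)$. For $j=1$ the last term is replaced by
$$\tfrac12r_1\tau_0=O\big((R+|\log u(R)|)\,u(R)^2\big)=o(\varepsilon).$$
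The statements on $T_j$ now follow from Lemma 3.2 (a) and (b).

The other statements follow by integrating the last two equations of (2.2) and using Lemma 3.2 (a). The term $-a/r$ in $a'$ contributes $O(g_j)$. ∎

Finally, suppose that $R$ and the data at $R$ depend continuously on a parameter. By the nondegeneracy in Lemma 3.1, the set where ring $j$ exists is open, and $r_j,P_j$ are continuous on it. So is $T_j$ where $T_j\ne0$. Near a parameter with $T_j=0$, continuous dependence gives $s_j\to\infty$, and then (3.1) gives $T_j\to0$. Thus $T_j$ is continuous wherever it is defined.

## 4. Construction of the outer clusters

Fix $V_*>\omega>0$ and $L\in\mathbb N$, and let
$$N=\lfloor\Lambda(V_*)/\varepsilon\rfloor.$$
A *pattern* is a sequence $\ell_1,\dots,\ell_J\in\{1,\dots,L\}$ with sum $N$. Counting those whose partial sums include every multiple of $L$ below $N$, we see that there are at least
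$$
2^{N(1-1/L)-1}\tag{4.1}
$$
patterns. Constants may depend on $L$, but never on the pattern.

Let $I$ be a compact interval around $V_*$ on which $\Lambda>\Lambda(V_*)+\Lambda(\omega/2)$; note that $\Lambda(\omega/2)<0$. We take $\mathcal Q$ to contain $(V,\hat a(V))$ for $\omega/2\le V\le\max I$. Fix $\theta>0$ with $D(V)\ge20\theta$ on $\mathcal Q'$.

Consider a continuous family of solutions as in Section 3, parametrized by a closed rectangle $\mathcal R$. A compact set $\Sigma\subset\mathcal R$ is an *$n$-strip* if

- on $\Sigma$, ring $n$ exists and $0\le T_n\le\theta\varepsilon$;
- every crossing has a subpath in $\Sigma$ with $T_n=\theta\varepsilon$ at one end and $T_n=0$ at the other.

**Proposition 4.1.** *Let $1\le k\le C/\varepsilon$. Let $\Sigma_0$ be a $k$-strip on which $V(s_k)\in I$ and $P_k$ lies in a fixed compact subset of $\mathcal Q$. Given a pattern, put $n_i=k+\ell_1+\dots+\ell_i$. For small $\varepsilon$ there is a compact set $\Sigma\subset\Sigma_0$ which meets every crossing and on which $T_{k+N}=0$, $r_{k+N}\le Cr_k$ and*
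$$
\Lambda(V(\infty))=\Lambda(V(s_k))-\Lambda(V_*)+O(\varepsilon).\tag{4.2}
$$
*Moreover, on $\Sigma$ we have $g_j\ge c\varepsilon$ for $j\in\{n_0,\dots,n_{J-1}\}$. For the other $j$ with $k<j<k+N$, we have $r_{j+1}-r_j\le C\log r_j$ and $g_j=o(\varepsilon)$.*

In particular, different patterns give different functions $u$.

*Proof.* Let $\Sigma_i$ be the set of points of $\Sigma_{i-1}$ at which ring $n_i$ exists and
$$
T_j\ge2\theta\varepsilon\quad(n_{i-1}<j<n_i),\qquad0\le T_{n_i}\le\theta\varepsilon.
$$
We prove by induction that $\Sigma_i$ is an $n_i$-strip.

**Step 1: estimates on $\Sigma_i$.** Consider one of the clusters $n_{i'-1}<j\le n_{i'}$, with $1\le i'\le i$. It has at most $L$ rings. By Lemma 3.3, along it $T_j=O(1)$ and $P_j$ varies by $O(\varepsilon)$. Summing the first formula of (3.4) over the cluster gives $F(P_j)=O(\varepsilon)$. Hence
$$
a_j=\hat a(V_j)+O(\varepsilon)\qquad(k<j\le n_i).\tag{4.3}
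$$
By the second formula of (3.4), each ring lowers $\Lambda(V)$ by $\varepsilon+O(\varepsilon^2)$. Thus
$$
\Lambda(V(s_j))=\Lambda(V(s_k))-\varepsilon(j-k)+O(\varepsilon).\tag{4.4}
$$
It follows that $\omega/2\le V(s_j)\le\max I$. So $P_j$ stays in a fixed compact subset of $\mathcal Q$.

**Step 2: $\Sigma_i$ is compact.** Write $n=n_{i-1}$ and $\ell=\ell_i$. Take a sequence in $\Sigma_i$ converging to a point of $\Sigma_{i-1}$. If $T_n=0$ at the limit, then $r_{n+1}\to\infty$ along the sequence. By (3.5), eventually $a_{n+1}=O(\varepsilon)$, which contradicts (4.3). So $T_n>0$ at the limit. By Step 1 and continuity, the next $\ell$ rings exist there and satisfy the required inequalities.

**Step 3: the crossing property.** Take a path in $\Sigma_{i-1}$ from a point with $T_n=\theta\varepsilon$ to the first point with $T_n=0$. Except at this last point, ring $n+1$ exists and
$$x=-\frac{F(P_{n+1})}{\varepsilon D},\qquad D=D(V_{n+1}),$$
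is continuous. Near the last point, $a_{n+1}=O(\varepsilon)$, so $x\ge c/\varepsilon$.

On $\Sigma_{i-1}$ we have $0\le T_{n-1}=O(1)$. So (3.4) and Lemma 3.3 (ii) give
$$
F(P_n)\ge-\theta\varepsilon-o(\varepsilon),\qquad F(P_{n+1})=F(P_n)+\varepsilon\,XF(P_{n+1})+O(\varepsilon\sigma+g_n).\tag{4.5}
$$
At the initial point $g_n=o(\varepsilon)$, so $F(P_{n+1})\ge-C\varepsilon$. Either $F(P_{n+1})\ge\varepsilon D$, or $F(P_{n+1})=O(\varepsilon)$ and then $XF(P_{n+1})=D+o(1)$. In both cases $x\le-1/2$ at the initial point.

Hence there is a subpath along which $x$ runs from $\frac{\ell-1}2-\frac14$ to $\frac{\ell-1}2+\frac14$, staying between these values. On it, for $1\le l\le\ell$, we have by induction on $l$
$$
F(P_{n+l})=\varepsilon D(l-1-x)+o(\varepsilon),\qquad T_{n+l}=T_n+\varepsilon Dl\Big(x-\frac{l-1}2\Big)+o(\varepsilon).
$$
Indeed, for $l<\ell$ the second formula gives $T_{n+l}\ge4\theta\varepsilon$. So the next ring exists, and Lemma 3.3 gives both formulas for $l+1$.

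For $l=\ell$, we find $T_{n+\ell}<0$ at one end of the subpath and $T_{n+\ell}\ge4\theta\varepsilon$ at the other. A further subpath therefore lies in $\Sigma_i$ and joins the levels $0$ and $\theta\varepsilon$. This completes the induction.

**Step 4: conclusion.** Let $\Sigma=\Sigma_J\cap\{T_{k+N}=0\}$. It is compact and meets every crossing, and (4.4) gives (4.2).

By (3.5) and (4.3), $r_{j+1}a_{j+1}\le(1+C\varepsilon)r_ja_j$ for $j\ge k$. Hence $r_{k+N}\le Cr_k$.

For $n\in\{n_0,\dots,n_{J-1}\}$, (3.4) gives $F(P_{n+1})\le\theta\varepsilon+o(\varepsilon)$, while $XF(P_{n+1})\ge20\theta-o(1)$. So (4.5) forces $g_n\ge c\varepsilon$. The other gaps are covered by Lemma 3.3 (iii). ∎

## 5. Proof of Theorems 1.1, 1.2 and 1.3

In this section we assume (A) with $p<3$, or (B). Choose $V_*>\omega$ and $P_*=\bar Z(t_*,v_*)$ as in Lemma 2.2. Take $\mathcal Q$ to contain also the arc $\bar Z([0,t_*],v_*)$. For a small fixed $\delta_0>0$, put
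$$
\mathcal R=[v_*-\delta_0,v_*+\delta_0]\times[\varepsilon^{-3/2},\varepsilon^{-2}],\qquad k=\lfloor t_*/\varepsilon+\varepsilon^{-1/4}\rfloor.
$$
To $(v,R)\in\mathcal R$ we associate the solution of (2.2) with
$$
u(0)=e^{-(1+1/\gamma)R},\qquad u'(0)=0,\qquad Z(0)=(v,0).
$$
Existence and continuous dependence follow from the usual integral formulation at $r=0$.

As in Lemma 3.1, $0<u'/u\le1/\gamma$ on $(0,R]$. So $u\le e^{-R}$ there, and $Z-(v,0)$ is exponentially small. Thus $R$ is a starting point. Moreover $r_1\le CR$ by (3.1), and $P_1=(v,0)+O(\varepsilon)$.

**Lemma 5.1.** *There is a $k$-strip $\Sigma_0$ satisfying the assumptions of Proposition 4.1, on which $r_k\le CR$ and $T_j\ge c$ for $1\le j<k$. On $\Sigma_0$,*
$$
V(s_k)\ge V_*+c\varepsilon^{1/2}\ \text{ if }R=\varepsilon^{-3/2},\qquad V(s_k)\le V_*-c\varepsilon^{3/4}\ \text{ if }R=\varepsilon^{-2}.\tag{5.1}
$$

*Proof.* **Step 1: the strip.** Suppose that $j\le k$ and $T_1,\dots,T_{j-1}\ge\theta\varepsilon$. By Lemma 3.3, $P_{i+1}=P_i+\varepsilon X(P_i)+O(\varepsilon\sigma)$ for $1\le i<j$. The discrete Gronwall lemma shows that ring $j$ exists, that $r_j\le CR$, and that
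$$
P_j=\bar Z(\varepsilon j,v)+O(\sigma),\qquad\varepsilon T_j=G(P_j)+O(\sigma).\tag{5.2}
$$

Choose $0<t_1<t_2<t_*$ such that, along the orbit of $v_*$, we have $F<0$ on $[0,t_1]$ and $F>0$ on $[t_2,t_*]$. By concavity, $G>0$ on $[t_1,t_2]$. For small $\delta_0$, these signs hold uniformly for $|v-v_*|\le\delta_0$.

Let $E$ be the closed set where $T_1,\dots,T_{k-1}\ge\theta\varepsilon$ and $T_k\ge0$. On $E$, for $1\le j<k$,

- $T_j\ge T_{j-1}+c$ if $\varepsilon j\le t_1$;
- $T_j\ge c/\varepsilon$ if $t_1\le\varepsilon j\le t_2$;
- $T_j\ge T_{j+1}+c$ if $\varepsilon j\ge t_2$.

So $T_j\ge c$ for $1\le j<k$. In particular, every point of $E$ with $T_k>0$ is interior to $E$, relative to $\mathcal R$.

By Lemma 2.2, the numbers $G(\bar Z(t_*,v_*\pm\delta_0))$ have opposite signs. By (5.2) and the concavity of $G$, one lateral side of $\mathcal R$ lies in $E$ and has $T_k\ge c/\varepsilon$. The other side misses $E$. Follow a crossing from the first side. At the end of its maximal initial segment in $E$ we must have $T_k=0$. Hence
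$$\Sigma_0=E\cap\{T_k\le\theta\varepsilon\}$$
is a $k$-strip. On it $|P_k-P_*|\le C\delta_0+o(1)$, so the assumptions of Proposition 4.1 hold if $\delta_0$ is small.

**Step 2: the frequency.** We work on $\Sigma_0$. For $1\le j<k$ put $Z_j=Z(s_j)$ and $\Theta_j=\frac\varepsilon2s_j\tau_j$. Fix $2\le j<k$. Let $\Delta$ denote the increment from $s_{j-1}$ to $s_j$, and let $S_j,W_j,G_j$ denote values at $P_j$. Lemma 3.3, (5.2) and $XS=0$ give
$$
\Delta Z=\varepsilon X(P_j)+O(\varepsilon\sigma),\qquad\Delta S=O(\varepsilon\sigma),\qquad\Theta_j-G_j=O(\sigma).\tag{5.3}
$$
By the second identity in (2.3) and Lemma 3.2 (c),
$$
\Delta\Theta=\varepsilon S_j-\frac{\varepsilon\tau_{j-1}}{2\sqrt{W_j}}+\frac{a_j}2\Delta V+O(\varepsilon^2+\varepsilon\tau_{j-1}^{1+\alpha_1}).
$$
By Taylor's formula and (2.5),
$$
\Delta\frac\Theta S=\frac{\Delta\Theta}{S_j}-\frac{\Theta_j}{S_j^2}\Delta S+O(\varepsilon^2),\qquad\Delta\Phi=\frac{G_j}{S_j^2}\Delta S-\frac{a_j}{2S_j}\Delta V+O(\varepsilon^2).
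$$
When we add the last two formulas, the terms in $\Delta V$ cancel. By (5.3), the terms in $\Delta S$ combine to $O(\varepsilon\sigma^2)$. Therefore
$$
\Delta\Big(\Phi+\frac\Theta S\Big)=\varepsilon-\frac{\varepsilon\tau_{j-1}}{2S_j\sqrt{W_j}}+O\big(\varepsilon^2+\varepsilon\sigma^2+\varepsilon\tau_{j-1}^{1+\alpha_1}\big).
$$

The quantities $\Phi(Z_1)$, $\Theta_1$ and $\Theta_{k-1}$ are $O(\varepsilon)$. Also $G(Z_{k-1})=O(\sigma)$, so (2.6) gives $\Phi(Z_{k-1})=\mathcal K(V(s_k))+O(\varepsilon+\sigma^2)$. Summing over $j$, we obtain
$$
\mathcal K(V(s_k))=\mathcal K(V_*)+\varepsilon^{3/4}-\sum_{j=2}^{k-1}\frac{\varepsilon\tau_{j-1}}{2S_j\sqrt{W_j}}+O\big(\varepsilon+\sigma^2+(\varepsilon R)^{-1-\alpha_1}\big).
$$
We have $0<\tau_j\le C/(\varepsilon R)$, and $\tau_j\ge c/(\varepsilon R)$ when $t_1\le\varepsilon j\le t_2$. So the sum lies between $c/(\varepsilon R)$ and $C/(\varepsilon R)$.

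If $R=\varepsilon^{-3/2}$, the sum is at least $c\varepsilon^{1/2}$, while $\varepsilon^{3/4}$ and the error are $o(\varepsilon^{1/2})$. If $R=\varepsilon^{-2}$, the sum and the error are $O(\varepsilon)$. Since $\mathcal K'<0$, (5.1) follows. ∎

We can now describe the solutions.

**Proposition 5.2.** *Let $\omega>0$ and $L\in\mathbb N$. For almost every $V_*>\omega$ and all small $\varepsilon$, the following holds. For every pattern $(\ell_1,\dots,\ell_J)$, equation (1.1) has a positive solution in $\mathcal X\cap C^2$ whose radial profile has exactly $k+N$ local maxima. These form consecutive clusters of sizes $k,\ell_1,\dots,\ell_J$. Neighbouring maxima are at distance at most $C|\log\varepsilon|$ within a cluster, and at least $c\varepsilon^{-1/2}$ between clusters.*

*Proof.* Let $\Sigma$ be given by Lemma 5.1 and Proposition 4.1. Each point of $\Sigma$ gives a positive solution with frequency $V(\infty)$. Since $\varepsilon^{-3/2}\le r_j\le C\varepsilon^{-2}$, this solution has the stated shape.

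By (3.1), $V(\infty)$ is continuous on $\Sigma$. By (4.2) and (5.1), $V(\infty)>\omega$ on the bottom side of $\mathcal R$, and $V(\infty)<\omega$ on the top side. Lemma 2.3 gives a point with $V(\infty)=\omega$. ∎

*Proof of Theorems 1.1 and 1.2.* By Proposition 5.2 and (4.1), letting $L,V_*\to\infty$ after $\varepsilon\to0$, we get
$$
\liminf_{\varepsilon\to0}\varepsilon\log\mathcal N\ge\Lambda(\infty)\log2.\tag{5.4}
$$
Theorem 1.2 follows from (2.1) with $\nu=1$.

For Theorem 1.1 take $\nu=\omega$. Then
$$\tilde\omega=1,\qquad\varepsilon=\sqrt q\,\lambda^{-\frac2{p-1}}\omega^{\frac{3-p}{p-1}},\qquad\tilde\mu=O(\varepsilon^{2/(3-p)})=o(\varepsilon),$$
so we are in case (A). Here $\beta=m=m_pW^{\frac{5-p}{2(p-1)}}$, and $W=\frac{p+3}4V$ when $a=\hat a(V)$. Hence
$$
\Lambda(\infty)=\frac1{m_p\sqrt{p-1}}\Big(\frac4{p+3}\Big)^{\frac{5-p}{2(p-1)}}\int_1^\infty V^{-\frac2{p-1}}dV=\frac{\sqrt{p-1}}{(3-p)m_p}\Big(\frac4{p+3}\Big)^{\frac{5-p}{2(p-1)}},
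$$
and (5.4) is the asserted bound. ∎

*Proof of Theorem 1.3.* Apply (2.1) with a small $\nu$, and perform the construction above with reference frequency $1$ and $L=2$. On each set $\Sigma$ there are between $c/\varepsilon$ and $C/\varepsilon$ rings, all with radii in $[R,CR]$. The mass in the original variables, $\|u\|_2^2=q^{-1/2}\varepsilon\|\tilde u\|_2^2$, therefore lies in $[cR,CR]$. It is continuous on $\Sigma$ by (3.1).

Given a large $M$, choose $\nu$ so that $\varepsilon=C_2M^{-2/3}$, with $C_2$ large and fixed. Then the mass is less than $M$ on the bottom side and greater than $M$ on the top side. Lemma 2.3 gives one solution of mass $M$ for each pattern. Its frequency is $\nu V(\infty)\ge\nu/2$. We conclude by (4.1). ∎

**Remark 5.3.** Let $\mu>0$. By [5, Lemma 3.4], every solution of (1.1) in $\mathcal X$ satisfies
$$
\int(1+4\mu u^2)|\nabla u|^2+\omega u^2+q\frac{h_u^2}{|x|^2}(3+2\mu u^2)u^2=\lambda\int|u|^{p+1}.
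$$
By [2] and [5, Proposition 5.2],
$$\|u\|_4^4\le2\|\nabla u\|_2\,\|h_uu/|x|\|_2,\qquad\|u\|_6^6\le4\|u\nabla u\|_2\,\|h_uu^2/|x|\|_2.$$
So the left side of the identity is at least $\int\omega u^2+\sqrt{3q}\,u^4+\mu\sqrt{2q}\,u^6$. If $3\le p\le5$ and $\lambda\le\min\{\sqrt{3q},\mu\sqrt{2q}\}$, there is therefore no nontrivial solution for any $\omega>0$. Thus, within $1<p<5$, the range of Theorem 1.1 is exactly the one in which a small frequency suffices for all $q$.

## 6. Proof of Theorem 1.4

By (2.1) with $\nu=1$, we may assume that $\lambda=1$, and we are in case (A). The vortex equation is (2.2) with $\mu=0$ and $ra\to n$ as $r\to0$.

Fix $V_*>\omega$, $L=2$ and $I$ as in Section 4. Fix $\bar a>\max_I\hat a$, and let $\mathcal Q$ contain also $I\times[0,\bar a]$. Put $R=n/\bar a$. The assumption on $n$ gives $R\ge\varepsilon^{-3/2}$. Let
$$\varphi(r)=I_n(\sqrt v\,r)/I_n(\sqrt v\,R),$$
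where $I_n$ is the modified Bessel function. Then $\varphi$ is increasing and $\varphi\le r/R$ on $[0,R]$. From $I_n'(x)=I_{n+1}(x)+\frac nxI_n(x)$ and $0<I_{n+1}<I_n$ we get $\bar a\le\varphi'(R)\le\bar a+\sqrt v$.

For $K$ large and $\delta_0$ small, both fixed, let
$$\mathcal R=[e^{-R^2},R^{-K}]\times[V_*-\delta_0,V_*+\delta_0].$$
To $(\zeta,v)\in\mathcal R$ we associate the solution with $V(0)=v$ and $u=\zeta\varphi\psi$, where $\psi(0)=1$ and
$$
\psi'(r)=\frac1{r\varphi^2(r)}\int_0^rs\varphi^2f\psi\,ds,\qquad f=V-v+a^2-\frac{n^2}{r^2}-u^{p-1}.
$$
Together with the equations for $ra$ and $V$, this is a regular Volterra system.

As long as $\frac12\le\psi\le2$ and $r\le R$, we have $0\le ra-n\le\varepsilon\zeta^2r^4/R^2$. Hence $|f|\le C(R\zeta^2+\zeta^{p-1})\le R^{-3}$ and $|\psi'|\le2R^{-2}$. It follows that $\psi=1+O(1/R)$ on all of $[0,R]$. So $R$ is a starting point, and $Z(R)=(v,\bar a)+O(\varepsilon)$.

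We now compare the two lateral sides, using (3.5) and Lemma 3.3 (i).

- If $\zeta=R^{-K}$, then (3.1) gives $r_1-R\le C\log R$. So $P_1=(v,\bar a)+o(1)$ and $T_1\le-c$.
- If $\zeta=e^{-R^2}$, then the bound $u'/u\le1/\gamma$ gives $r_1\ge cR^2$. So $a_1=o(1)$ and $T_1\ge c$.

Therefore $\Sigma_0=\{0\le T_1\le\theta\varepsilon\}$ is a $1$-strip, and Proposition 4.1 applies. For each pattern it gives a compact set $\Sigma$, meeting every crossing, on which
$$\Lambda(V(\infty))=\Lambda(v)-\Lambda(V_*)+O(\varepsilon).$$
So $\omega-V(\infty)$ is positive on the bottom side and negative on the top side. Lemma 2.3 gives one solution of frequency $\omega$ for each pattern, and (4.1) completes the proof. ∎
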